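# A Sharp Universal Consistency Theorem for Strict Minimum Message Length Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strict Minimum Message Length (SMML) has long been advocated as an invariant estimator that stays consistent when the number of parameters grows with the data. The rigorous results on this claim have so far been counterexamples. We prove one inequality for all proper estimation problems: the SMML estimate falls outside any given confidence set of coverage $1-\epsilon$ with probability at most $9(\epsilon(D+1))^{1/3}$. Here $D$ is the information that a repetition of the experiment would add. The inequality is sharp up to its constant.

We deduce that SMML is consistent for the Neyman–Scott problem under every proper prior. In compact incidental parameter models of bounded predictive risk, it is consistent for all hierarchical priors exactly when consistent estimation is possible. Under mild further conditions it converges at rate $n^{-1/2}$, with or without incidental parameters.

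Conversely, a single axiom on significance tests, which makes no reference to coding, forces an estimator to have a nearly minimal message length. The Wallace–Freeman estimator and discrete MAP are inconsistent on problems where SMML succeeds.

## 1 Introduction

A general-purpose point estimator receives a model, a prior and an observation, and returns one hypothesis. It is not told which features of that hypothesis will matter. One would nevertheless like it to be right about every feature that the data can determine.

Maximum likelihood fails this requirement. In the problem of Neyman and Scott (1948), one observes independent variables
$$x_{ij}\sim N(\mu_i,\sigma^2),\qquad 1\le i\le n,\quad 1\le j\le J,\tag{1.1}$$
with $J\ge2$ fixed. The variance is easy to estimate, yet its joint maximum likelihood estimate tends to $(J-1)\sigma^2/J$.

A central claim of the Minimum Message Length (MML) literature is that minimising the length of a two-part message cures such failures automatically (Dowe and Wallace, 1997; Dowe et al., 1998; Wallace, 2005). The claim concerns the SMML estimator of Wallace and Boulton (1975). The evidence for it comes from approximations, chiefly the estimator of Wallace and Freeman (1987), or WF. Brand (2024) gave WF and discrete maximum a posteriori (MAP) estimation an exact axiomatic foundation as *error intolerant* estimators. That foundation bypasses SMML and does not address consistency.

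Little has been proved in SMML's favour. Brand (2019) showed that it is inconsistent for (1.1) under a natural improper prior, and noted that no case was known in which it is consistent and maximum likelihood is not. Brand and Hendrey (2019) found a discrete problem in which maximum likelihood is consistent and SMML is not. The theorems of Barron and Cover (1991) and Zhang (2006) on two-part codes concern density estimation and do not cover incidental parameters. Even for regular models of fixed dimension, the convergence theorem of Makalic and Schmidt (2026) assumes that SMML lies within $O(n^{-1/2})$ of the maximum likelihood estimate. They leave open whether this follows from optimality.

In this paper we prove that the consistency claim holds for every feature that can be estimated with a uniformly small enough error probability, and we determine how small is enough.

### 1.1 Notation, assumptions and basic definitions

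#### 1.1.1 Estimation problems

An *estimation problem* consists of standard Borel spaces $X$ and $\Theta$, a proper prior $\Lambda$ on $\Theta$, and distributions $P_\theta$ on $X$ with jointly measurable densities $f(x|\theta)$ relative to a $\sigma$-finite measure $dx$. We write $\mathbf P$ and $\mathbf E$ for probability and expectation under the joint law of $(\boldsymbol x,\boldsymbol\theta)$. The marginal density is $m(x)=\int f(x|\theta)\Lambda(d\theta)$. Inside $\mathbf P$ and $\mathbf E$, functions are evaluated at these random variables. Logarithms are natural.

Let $\boldsymbol x'$ be a second draw from $P_{\boldsymbol\theta}$, independent of $\boldsymbol x$ given $\boldsymbol\theta$. The *replication information* is the conditional mutual information
$$D=I(\boldsymbol\theta;\boldsymbol x'\mid\boldsymbol x)=\mathbf E\log\frac{f(\boldsymbol x'|\boldsymbol\theta)}{m(\boldsymbol x'|\boldsymbol x)},$$
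where $m(x'|x)$ is the posterior predictive density. This density minimises expected log loss, so any predictive density $\hat f(x'|x)$ gives a bound that is free of the prior:
$$D\le\sup_\theta E_{x\sim P_\theta}\,\mathrm{KL}\big(P_\theta\,\|\,\hat f(\cdot|x)\big).\tag{1.2}$$
Likewise $D\le I(\boldsymbol\theta;\boldsymbol x)$.

One should think of $D$ as a dimension. For a $d$-dimensional normal mean with known covariance, the flat-prior predictor gives $D\le\frac d2\log2$ for all priors and sample sizes.

#### 1.1.2 Point estimators

An *estimator* is a measurable map $T:X\to\Theta$. Put
$$q_T(\theta)=\mathbf P(T(\boldsymbol x)=\theta),\qquad g_T(x)=q_T(T(x))\,f(x|T(x)).$$
The two-part message that states $T(x)$ and then encodes $x$ has length $-\log g_T(x)$. Its *excess length* over the optimal unrestricted message is $R_T=\log(m/g_T)$. Since $\int g_T\,dx\le1$, the mean $\Delta(T)=\mathbf ER_T$ is well defined and lies in $[0,\infty]$.

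An *SMML estimator* minimises $\Delta$. The minimum need not be attained, so we call $\hat\theta$ an *$\eta$-SMML estimator* if
$$\Delta(\hat\theta)\le\inf_T\Delta(T)+\eta<\infty.$$
We write $q$ and $g$ for $q_{\hat\theta}$ and $g_{\hat\theta}$. For a sequence of problems indexed by $n$, "SMML" means any sequence of $\eta_n$-SMML estimators with $0\le\eta_n\le e^{-n}$. This includes all exact minimisers.

#### 1.1.3 Tests

A *test* is a measurable set $B\subseteq X\times\Theta$. We say that $x$ *refutes* $\theta$ if $(x,\theta)\in B$, and write $B_\theta$ for the set of such $x$. The test has *level* $\epsilon$ if $P_\theta(B_\theta)\le\epsilon$ for every $\theta$. Equivalently, the unrefuted hypotheses form a confidence set of coverage $1-\epsilon$. The event "$T$ is refuted" is $\{(\boldsymbol x,T(\boldsymbol x))\in B\}$.

### 1.2 The plan, and an overview of the results

Section 2 treats arbitrary problems. We introduce an axiom on refutation and show that it is equivalent to a bound on message length. We then prove our main result, Theorem 2.3: for exact SMML and any test of level $\epsilon$,
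$$\mathbf P(\hat\theta\text{ is refuted})\le9\,\big(\epsilon(D+1)\big)^{1/3}.$$
No smoothness, independence or finite-dimensionality is assumed.

Section 3 draws the statistical consequences. Theorem 3.1 proves the $n^{-1/2}$ rate in fixed dimension, with no assumption on the form of the code. Theorems 3.2 and 3.4 prove consistency with incidental parameters, and Theorem 3.6 gives the rate.

Section 4 shows that the dependence on $D$ and the exponent $1/3$ are both optimal. It also shows that the error intolerant estimators cannot replace SMML in these results.

## 2 Estimation that avoids refutation

### 2.1 Background

The true parameter is refuted by a test of level $\epsilon$ with probability at most $\epsilon$. So is a random draw from the posterior. Wallace (1996) argued informally that SMML, although deterministic, imitates such a "false oracle". In algorithmic statistics, Vereshchagin and Vitányi (2004) proved the related fact that shortest two-part descriptions have nearly minimal randomness deficiency. Our main theorem is a statistical counterpart of these ideas.

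The proof adapts two known tools. One is the competitive optimality of log-optimal choices (Bell and Cover, 1980). The other is random coding, discussed for MML by Wallace (2005) and used here in the Poisson form of Li and El Gamal (2018). Their theorem bounds the excess length by $\log(I(\boldsymbol\theta;\boldsymbol x)+1)+O(1)$. Lemma 2.6(a) below is a version of the sharper coding bound of Hill et al. (2026), and the variable $U$ in it also appears in Fan (2026).

We add three things: the control of these bounds by $D$, a tail bound for the optimal code itself, and the passage from code lengths to statistical conclusions.

### 2.2 The axiom

Consider a sequence of problems, and positive numbers $\alpha_n$.

**Axiom: Avoidance of Refuted Alternatives (ARA).** An estimator should not announce a hypothesis that the data overwhelmingly reject. Formally:

*Estimators $T_n$ satisfy ARA at scale $\alpha_n$ if $\mathbf P(T_n\text{ is refuted})\to0$ for every sequence of tests with levels $o(\alpha_n)$.*

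**Lemma 2.1.** *Let $T$ be any estimator.*

*(a) For any test and any $s>0$,*
$$\mathbf P(T\text{ is refuted})\le\frac1s\sum_\theta q_T(\theta)P_\theta(B_\theta)+\mathbf P(g_T\le sm).$$

*(b) For each $\epsilon>0$, some test of level $\epsilon$ refutes $T$ with probability $\mathbf P(g_T\le\epsilon m)$.*

*Proof.* Splitting according to the value of $T$ gives
$$\int_{\{x:(x,T(x))\in B\}}g_T\,dx\le\sum_\theta q_T(\theta)P_\theta(B_\theta).\tag{2.1}$$
Outside $\{g_T\le sm\}$ we have $m<g_T/s$, which proves (a).

For (b), take $B=\{(x,T(x)):m(x)>0,\ g_T(x)\le\epsilon m(x)\}$. Then $B_\theta\subseteq\{T=\theta\}$. If $q_T(\theta)>0$, then $f(x|\theta)\le\epsilon m(x)/q_T(\theta)$ on $B_\theta$, so $P_\theta(B_\theta)\le\epsilon$. If $q_T(\theta)=0$, then $m$ is positive on $B_\theta$ and integrates to zero there, so $B_\theta$ is null. ∎

**Theorem 2.2.** *Estimators $T_n$ satisfy ARA at scale $\alpha_n$ if and only if $R_{T_n}-\log(1/\alpha_n)$ is bounded above in probability.*

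*Proof.* Suppose it is so bounded. For levels $0<\epsilon_n=o(\alpha_n)$, apply Lemma 2.1(a) with $s=\sqrt{\epsilon_n\alpha_n}$. Both terms tend to zero.

If it is not, there are $t_n\to\infty$ such that $\mathbf P(g_{T_n}\le\alpha_nm/t_n)$ does not tend to zero. Lemma 2.1(b) then supplies tests that violate ARA. ∎

### 2.3 The SMML estimator

It remains to find the scale at which the axiom can be met. Our main theorem is as follows.

**Theorem 2.3.** *In every estimation problem, $\inf_T\Delta(T)\le\log(D+1)+3$. Every $\eta$-SMML estimator and every test of level $\epsilon$ satisfy*
$$\mathbf P(\hat\theta\text{ is refuted})\le9\,\big(\epsilon(D+1)\big)^{1/3}+2\eta.\tag{2.2}$$
*More generally, let $K\subseteq\Theta$ have prior mass $\omega>0$, and let $D_K$ be the replication information under the prior conditioned on $K$. If a test satisfies $\sum_\theta q(\theta)P_\theta(B_\theta)\le\epsilon$, then*
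$$\mathbf P(\hat\theta\text{ is refuted}\mid\boldsymbol\theta\in K)\le9\left(\frac{\epsilon(D_K+1)}{\omega}\right)^{1/3}+\frac{2\eta}\omega.\tag{2.3}$$

In particular, $\eta$-SMML estimators exist for every $\eta>0$ whenever $D<\infty$.

The proof goes through three lemmas. A *list* is a countable family of pairs $(\theta_j,w_j)$ with $w_j>0$ and finite *weight* $W=\sum_jw_j$. Its *envelope* is $F(x)=\sup_jw_jf(x|\theta_j)$.

**Lemma 2.4.** *(a) Given a list and a measurable choice of index $j(x)$, the estimator $T(x)=\theta_{j(x)}$ satisfies*
$$\Delta(T)\le\mathbf E\log\frac{m(\boldsymbol x)}{w_{j(\boldsymbol x)}f(\boldsymbol x|\theta_{j(\boldsymbol x)})}+\log W.$$

*(b) For an $\eta$-SMML estimator and any list,*
$$\mathbf P(F\ge e\,g)\le W+\eta.\tag{2.4}$$

*Proof.* (a) Let $w(\theta)$ be the combined weight of the entries equal to $\theta$. Then $R_T$ exceeds the displayed logarithm by at most $\log(w(T)/q_T(T))$. Since $\mathbf E[w(T)/q_T(T)]\le W$, Jensen's inequality gives the claim.

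(b) First let the list be finite. Join it to the list $(\theta,q(\theta))$, making the total weight $1+W$. At each $x$, choose an entry attaining $\max(g,F)$. By (a),
$$\Delta(\hat\theta)-\eta\le\Delta(\hat\theta)-\mathbf E\log^+(F/g)+\log(1+W).$$
Hence $\mathbf E\log^+(F/g)\le W+\eta$. Monotone convergence extends this to countable lists, and Markov's inequality gives (2.4). ∎

Thus a light list can rarely beat the SMML code. We will construct a light list that often beats it wherever its message is long. Define
$$\iota(x,\theta)=\log\frac{f(x|\theta)}{m(x)},\qquad U=\iota(\boldsymbol x,\boldsymbol\theta)-\xi,$$
where $\xi$ is an independent standard exponential variable.

**Lemma 2.5.** *There is a measurable $\bar\iota:\Theta\to\mathbb R$ with $\mathbf E|U-\bar\iota(\boldsymbol\theta)|\le3(D+1)$.*

*Proof.* Let
$$Z=\log\frac{f(\boldsymbol x|\boldsymbol\theta)}{m(\boldsymbol x|\boldsymbol x')},\qquad Z'=\log\frac{f(\boldsymbol x'|\boldsymbol\theta)}{m(\boldsymbol x'|\boldsymbol x)}.$$
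These variables have the same law, with mean $D$. Since $\mathbf Ee^{-Z}\le1$ and $\log^+y\le y/e$, the negative part of $Z$ has mean at most $1/e$. So $\mathbf E|Z|\le D+2/e$.

The identity $m(x|x')m(x')=m(x'|x)m(x)$ gives
$$\iota(\boldsymbol x,\boldsymbol\theta)-\iota(\boldsymbol x',\boldsymbol\theta)=Z-Z'.$$
Let $\bar\iota(\theta)$ be a median of $\iota(\cdot,\theta)$ under $P_\theta$. A median minimises mean absolute deviation. Conditioning on $(\boldsymbol\theta,\boldsymbol x')$ therefore gives
$$\mathbf E|\iota(\boldsymbol x,\boldsymbol\theta)-\bar\iota(\boldsymbol\theta)|\le\mathbf E|Z-Z'|\le2D+4/e.$$
Finally, $\mathbf E\xi=1$ and $1+4/e<3$. ∎

**Lemma 2.6.** *Let $\bar\iota:\Theta\to\mathbb R$ be any measurable function.*

*(a) If $\mathbf E|U-\bar\iota(\boldsymbol\theta)|\le b<\infty$, then $\inf_T\Delta(T)\le\log(2eb)$.*

*(b) Let $g$ be any nonnegative function that satisfies (2.4) for every list. For all $s,L>0$,*
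$$\mathbf P(g\le sm)\le\mathbf P(|U-\bar\iota(\boldsymbol\theta)|>L)+9Ls+2\eta.$$

*Proof.* Independently of $\boldsymbol x$, draw a Poisson process of points $(\theta,u,t)\in\Theta\times\mathbb R\times(0,\infty)$ with intensity $\Lambda(d\theta)\,e^u\,du\,dt$. Call a point *eligible* for $x$ if $u\le\iota(x,\theta)$. Observe that
$$1\{u\le\iota\}\,\Lambda(d\theta)\,e^u\,du=\big[e^{\iota}\Lambda(d\theta)\big]\,\big[1\{u\le\iota\}\,e^{u-\iota}\,du\big].$$
The first factor is the posterior, and the product is the conditional law of $(\boldsymbol\theta,U)$ given $x$. So, for almost every $x$, the eligible points arrive at unit rate in $t$, with independent marks drawn from this law.

(a) Give each point the weight
$$w=\frac1{2b}\exp\Big(-u-t-\frac{|u-\bar\iota(\theta)|}b\Big).$$
The expected total weight is $1$. For each $x$, choose the first eligible point. It satisfies
$$\log\frac{m(x)}{wf(x|\theta)}=t-(\iota-u)+\log(2b)+\frac{|u-\bar\iota(\theta)|}b.$$
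Both $t$ and $\iota-u$ have mean $1$, so this expression has mean at most $\log(2b)+1$. Also, $\log W\le W-1$, and $W-1$ has mean zero. By Lemma 2.4(a), some realisation of the process yields an estimator with $\Delta\le\log(2eb)$.

(b) Keep only the points with $t\le1$ and $|u-\bar\iota(\theta)|\le L$, and give each the weight $se^{1-u}$. The expected total weight is $2eLs$.

The number of kept points eligible for $x$ is Poisson with mean
$$p(x)=\mathbf P(|U-\bar\iota(\boldsymbol\theta)|\le L\mid x)\le1.$$
It is therefore positive with probability at least $(1-e^{-1})p(x)$. When it is positive, $F(x)\ge e\,s\,m(x)$. If also $g(x)\le sm(x)$, then $F(x)\ge e\,g(x)$.

Averaging (2.4) over the process gives
$$(1-e^{-1})\,\mathbf P\big(g\le sm,\ |U-\bar\iota(\boldsymbol\theta)|\le L\big)\le2eLs+\eta.$$
The claim follows, since $2e/(1-e^{-1})<9$ and $1/(1-e^{-1})<2$. ∎

*Proof of Theorem 2.3.* We may assume that the relevant replication information is finite and, by taking limits, that $\epsilon>0$. The length bound follows from Lemmas 2.5 and 2.6(a), because $\log(6e)<3$.

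Combining Lemmas 2.1(a), 2.4(b), 2.5 and 2.6(b) with Markov's inequality, we get
$$\mathbf P(\hat\theta\text{ is refuted})\le\frac\epsilon s+\frac{3(D+1)}L+9Ls+2\eta.$$
Put $z=3(\epsilon(D+1))^{1/3}$, $s=\epsilon/z$ and $L=3(D+1)/z$. Each of the first three terms equals $z$, which proves (2.2).

This argument used only two facts about $g$: it satisfies (2.4), and by (2.1) its integral over the refutation event is at most $\epsilon$. Now condition the prior on $K$. Applying (2.4) to a list whose weights have been multiplied by $\omega$ gives
$$\mathbf P(F\ge e\,g/\omega\mid\boldsymbol\theta\in K)\le\omega^{-1}\,\mathbf P(\omega F\ge e\,g)\le W+\eta/\omega.$$
So in the conditioned problem, $g/\omega$ has both properties, with $\eta/\omega$ and $\epsilon/\omega$ in place of $\eta$ and $\epsilon$. This proves (2.3). ∎

**Corollary 2.7.** *SMML satisfies ARA at scale $1/(D_n+1)$. It also satisfies ARA at every scale at which any estimator does.*

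*Proof.* The first claim follows from (2.2). For the second, apply (2.4) to the list $(\theta,q_T(\theta)/t)$. This gives $\mathbf P(R_{\hat\theta}\ge R_T+1+\log t)\le1/t+\eta$ for every $T$ and $t>0$. Now use Theorem 2.2. ∎

**Corollary 2.8 (universal consistency).** *Let $\psi$ map $\Theta$ measurably into a separable metric space with metric $\rho$. Suppose some statistic $S$ satisfies $P_\theta(\rho(S,\psi(\theta))>r)\le\epsilon$ for every $\theta$. Then*
$$\mathbf P\big(\rho(\psi(\hat\theta),\psi(\boldsymbol\theta))>2r\big)\le\epsilon+9\,\big(\epsilon(D+1)\big)^{1/3}+2\eta.$$

*Proof.* Refute $\theta$ when $\rho(S,\psi(\theta))>r$. On the event in question, $\boldsymbol\theta$ or $\hat\theta$ is refuted. ∎

### 2.4 Discussion

1. The SMML estimator depends on neither $\psi$ nor $S$. Yet for each feature, it matches within a factor of two any accuracy attainable with uniform error probability $o(1/(D_n+1))$. The example of Brand and Hendrey (2019) shows that pointwise consistency of $S$ would not suffice.

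2. Dowe et al. (1998) conjectured that only MML and closely related Bayesian methods combine invariance with consistency. Brand (2017) offers a counterexample to that formulation. Theorem 2.2 establishes a version in which consistency is replaced by ARA. Any estimator satisfying ARA at scale $1/(D_n+1)$ has a message at most $\log(D_n+1)+O_{\mathbf P}(1)$ longer than SMML's, since $R_{\hat\theta}$ is bounded below in probability.

3. SMML also avoids fitting too well. For $n$ observations from $N(\theta,1)$, refuting $\theta$ when $\sqrt n|\bar x-\theta|\le\epsilon$ is a test of level $\epsilon$. By (2.2), SMML is not asymptotically equivalent to the sample mean under any proper prior. Our claims below concern rates, and not efficiency.

## 3 Consistency

### 3.1 A fixed number of parameters

The local bound (2.3) yields conclusions at a fixed true parameter.

**Theorem 3.1.** *Let the data be $n$ independent draws from $p_\theta$, with $\Theta\subset\mathbb R^d$ bounded. Suppose there are constants $C\ge1$, $c>0$ and statistics $S_n$ such that*
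$$\mathrm{KL}(p_\theta\|p_{\theta'})\le C|\theta-\theta'|^2,\qquad P_\theta(\sqrt n|S_n-\theta|\ge t)\le Ce^{-ct}$$
*for all $\theta,\theta',n,t$. Let the prior have a bounded Lebesgue density that is bounded away from zero near an interior point $\theta_0$. Then, for SMML, $\sqrt n(\hat\theta_n-\theta_0)$ is bounded in $P_{\theta_0}$-probability.*

*Proof.* Partition $\Theta$ into cells $K_i=\Theta\cap n^{-1/2}(i+[0,1)^d)$, $i\in\mathbb Z^d$. There are $O(n^{d/2})$ nonempty cells, with prior masses $\omega_i=O(n^{-d/2})$. Predicting with any fixed member of a cell in (1.2) gives $D_{K_i}\le Cd$.

We first bound $a_j=\mathbf P(\hat\theta_n\in K_j)$. Put $t_{ij}=(|i-j|-\sqrt d)/2$ and $\epsilon_{ij}=Ce^{-ct_{ij}}$. If $\boldsymbol\theta\in K_i$ and $\hat\theta_n\in K_j$, one of the two is at distance at least $t_{ij}/\sqrt n$ from $S_n$.

Consider the test that refutes exactly those points of $K_j$ that are at least this far from $S_n$. It satisfies $\sum_\theta q(\theta)P_\theta(B_\theta)\le a_j\epsilon_{ij}$. By (2.3),
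$$\mathbf P(\boldsymbol\theta\in K_i,\ \hat\theta_n\in K_j)\le\omega_i\epsilon_{ij}+9\,\omega_i^{2/3}\big((Cd+1)a_j\epsilon_{ij}\big)^{1/3}+2\eta_n.\tag{3.1}$$
Summing over the nonempty cells $K_i$ gives $a_j\le C_1(n^{-d/2}+n^{-d/3}a_j^{1/3})$. Hence $a_j\le C_2n^{-d/2}$, uniformly in $j$ and $n$.

Now let $K_i$ contain $\theta_0$, so that $\omega_i$ is of exact order $n^{-d/2}$. Then (3.1) gives
$$\mathbf P(\hat\theta_n\in K_j\mid\boldsymbol\theta\in K_i)\le C_3\big(\epsilon_{ij}^{1/3}+n^{d/2}\eta_n\big).$$
Let $Q_n$ be the law of the data given $\boldsymbol\theta\in K_i$, and let $A=\{\sqrt n|\hat\theta_n-\theta_0|>t\}$. Summing over distant cells shows that $\limsup_nQ_n(A)\to0$ as $t\to\infty$.

By convexity, $\mathrm{KL}(P_{\theta_0}\|Q_n)\le Cd$. Data processing then gives $P_{\theta_0}(A)\log(1/Q_n(A))\le Cd+\log2$, which completes the proof. ∎

### 3.2 Incidental parameters

In an *incidental parameter model*, the data consist of independent units $x_i\sim p(\cdot|\psi,\lambda_i)$, $1\le i\le n$. The units, the structural parameter $\psi\in\Psi$ and the incidental parameters $\lambda_i\in\Gamma$ lie in Polish spaces, and $\rho$ is the metric on $\Psi$. SMML estimates the whole of $\theta=(\psi,\lambda_1,\dots,\lambda_n)$. We write $\hat\psi_n$ for its first component.

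For the rest of Section 3 we assume *bounded predictive risk*: for a single unit, some predictor makes the right-hand side of (1.2) a finite number $D^*$. Predicting unit by unit then gives $D_n\le nD^*$ for every prior.

This holds whenever the units take finitely many values. It also holds in (1.1). There, predict each new observation by a Cauchy density whose centre and scale are the unit's sample mean and standard deviation. The risk is finite, because the logarithm of a chi-squared variable is integrable. By equivariance it does not depend on $(\mu_i,\sigma)$.

**Theorem 3.2.** *Suppose some estimator of $\psi$ is uniformly consistent. Then for every $r>0$ there are $C,c>0$ such that, for every $n$ and every proper prior on $\Psi\times\Gamma^n$, SMML satisfies*
$$\mathbf P(\rho(\hat\psi_n,\boldsymbol\psi)>r)\le Ce^{-cn}.$$

*Proof.* Choose $b$ so that the given estimator, applied to $b$ units, errs by more than $r/2$ with probability at most $1/4$ at every parameter value. Apply it to $N=\lfloor n/b\rfloor$ disjoint blocks.

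Refute $\theta$ if at least half of the block estimates are farther than $r/2$ from its $\psi$. By Hoeffding's inequality, this test has level $e^{-N/8}$. If neither $\boldsymbol\theta$ nor $\hat\theta_n$ is refuted, some block estimate is within $r/2$ of both $\boldsymbol\psi$ and $\hat\psi_n$. By (2.2), the probability in question is at most
$$e^{-N/8}+9(nD^*+1)^{1/3}e^{-N/24}+2\eta_n.\qquad∎$$

In (1.1), the pooled within-unit variance gives a uniformly consistent estimator of $\psi=\log\sigma$. We obtain the following.

**Corollary 3.3.** *SMML is consistent for the Neyman–Scott problem under every proper prior. More precisely, $\mathbf P(|\log(\hat\sigma_n/\boldsymbol\sigma)|>r)\le Ce^{-cn}$, where $C,c>0$ depend only on $r$ and $J$.*

The prior may vary arbitrarily with $n$. In particular, the inconsistency found by Brand (2019) disappears under every proper truncation of the prior used there.

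Uniformly consistent estimators need not exist, so we now work with identifiability alone, as in Kiefer and Wolfowitz (1956). For a distribution $G$ on $\Gamma$, let $P_{\psi,G}$ have density $\int p(\cdot|\psi,\lambda)G(d\lambda)$.

A *hierarchical prior* draws $(\psi,G)$ from a fixed law $\Lambda_0$, and then draws the $\lambda_i$ independently from $G$. A distribution $P_0$ is in its *KL support* if $\Lambda_0\{\mathrm{KL}(P_0\|P_{\psi,G})<\delta\}>0$ for every $\delta>0$. Let $\hat G_n$ be the empirical distribution of the SMML estimates of the $\lambda_i$.

**Theorem 3.4.** *Fix a hierarchical prior.*

*(a) With $\mathbf P$-probability one, $P_{\hat\psi_n,\hat G_n}$ converges weakly to $P_{\boldsymbol\psi,\boldsymbol G}$.*

*(b) If the units are independent draws from any fixed $P_0$ in the KL support, then $P_{\hat\psi_n,\hat G_n}$ converges weakly to $P_0$ almost surely.*

*Proof.* Choose continuous functions $h_k$ with values in $[0,1]$ such that $\|P-Q\|=\sum_{k\ge1}2^{-k}|\int h_k\,d(P-Q)|$ metrises weak convergence. Let $\mathbb P_n$ be the empirical distribution of the units, and let $G_\theta$ be that of the $\lambda_i$ in $\theta$.

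Under $P_\theta$, the statistic $\|\mathbb P_n-P_{\psi,G_\theta}\|$ has mean at most $n^{-1/2}$. Changing one unit changes it by at most $1/n$. Refute $\theta$ if the statistic exceeds $r+n^{-1/2}$. By the bounded differences inequality, this test has level $e^{-2nr^2}$.

Let $A_n$ be the set of data that refute $\hat\theta_n$. By (2.2), $\mathbf P(A_n)\le e^{-2cn}$ for some $c>0$ and all large $n$. By Borel–Cantelli, only finitely many $A_n$ occur. Since $r$ is arbitrary and $\mathbb P_n\to P_{\boldsymbol\psi,\boldsymbol G}$, this proves (a).

For (b), let $p_0$ be the density of $P_0$. The lemma of Schwartz (1965) states that KL support implies, almost surely under $P_0$,
$$m(x)\ge e^{-cn}\prod_{i\le n}p_0(x_i)\quad\text{for all large }n.$$
The part of $A_n$ on which this inequality holds has probability at most $e^{cn}\mathbf P(A_n)\le e^{-cn}$ under $P_0$. We conclude as before. ∎

It follows that $\hat\psi_n$ is strongly consistent wherever $\psi$ is a weakly continuous function of $P_{\psi,G}$. This is so in (1.1), where $x_{i1}-x_{i2}\sim N(0,2\sigma^2)$. It is also so for matched binary pairs with log-odds $\lambda_i$ and $\lambda_i+\psi$, where $e^\psi=P_{\psi,G}(0,1)/P_{\psi,G}(1,0)$.

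**Corollary 3.5.** *Let $\Psi$ and $\Gamma$ be compact, and let the law of a unit be weakly continuous in $(\psi,\lambda)$. The following are equivalent.*

1. *$P_{\psi,G}=P_{\psi',G'}$ implies $\psi=\psi'$.*
2. *SMML is consistent for $\boldsymbol\psi$ under every hierarchical prior.*
3. *Under every hierarchical prior, some estimator is consistent for $\boldsymbol\psi$.*

*Proof.* The map $(\psi,G)\mapsto P_{\psi,G}$ is continuous on a compact space. By Theorem 3.4(a), every limit point of $(\hat\psi_n,\hat G_n)$ maps to the true mixture. So 1 implies 2, and 2 clearly implies 3. If 1 fails, put equal prior mass on two offending pairs. The data are then independent of $\boldsymbol\psi$, so 3 fails. ∎

### 3.3 The rate with incidental parameters

When $D_n$ is of order $n$, Corollary 2.8 needs tests of level $o(1/n)$. This typically costs a factor $\sqrt{\log n}$ in accuracy. We now remove that factor.

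Let $\Psi\subseteq\mathbb R^d$. Draw $\psi$ from any fixed proper prior $\Lambda_0$, and then draw the $\lambda_i$ independently from a law $G_\psi$. Let $m_\psi$ be the density of $P_{\psi,G_\psi}$, assumed positive. We require the following for $\Lambda_0$-almost every $\psi$.

- **(R1)** The variable $\log(p(x_1|\psi,\lambda_1)/m_\psi(x_1))$ has finite variance given $\psi$.
- **(R2)** $\mathrm{KL}(m_\psi\|m_{\psi'})=O(|\psi-\psi'|^2)$ as $\psi'\to\psi$.
- **(R3)** There is $\gamma(\psi)>0$ such that, for every $(\psi',\lambda)$ and for $x_1\sim p(\cdot|\psi',\lambda)$, the variable $\log(p(x_1|\psi',\lambda)/m_\psi(x_1))$ gives mass at most $1-\gamma(\psi)$ to each interval of length $\gamma(\psi)$.

Condition (R3) prevents a single value of the incidental parameter from imitating the mixture.

**Theorem 3.6.** *Assume (R1)–(R3), and suppose that some statistics $S_n$ satisfy*
$$\lim_{t\to\infty}\limsup_n\sup_\theta P_\theta(\sqrt n|S_n-\psi|>t)=0.$$
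*Then SMML satisfies $\sqrt n(\hat\psi_n-\boldsymbol\psi)=O_{\mathbf P}(1)$.*

*Proof.* Write $x=(y,z)$, where $y$ consists of the first $\lfloor n/2\rfloor$ units, and let $S(y)=S_{\lfloor n/2\rfloor}(y)$. We use $m_\psi$, $m$ and $f$ also for the densities of blocks of units.

*Step 1: comparing $m$ with $m_{\boldsymbol\psi}$.* Suppose that $\sqrt n|\tilde\psi-\boldsymbol\psi|=O_{\mathbf P}(1)$, and that a block $v$ of the data has law $m_{\boldsymbol\psi}$ given $(\boldsymbol\psi,\tilde\psi)$. By (R2),
$$\mathbf E\Big[\log^+\frac{m_{\boldsymbol\psi}(v)}{m_{\tilde\psi}(v)}\,\Big|\,\boldsymbol\psi,\tilde\psi\Big]\le n\,\mathrm{KL}(m_{\boldsymbol\psi}\|m_{\tilde\psi})+1=O_{\mathbf P}(1).$$
So, given $\delta>0$, the inequality $m_{\tilde\psi}(v)\ge e^{-t}m_{\boldsymbol\psi}(v)$ fails with probability at most $\delta$ for large $t$ and $n$. With probability at least $1-2\delta$, its conditional probability given $(\boldsymbol\psi,\boldsymbol x)$ is then at least $1/2$. Therefore
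$$m_{\boldsymbol\psi}(v)=O_{\mathbf P}\big(\mathbf E[m_{\tilde\psi}(v)\mid\boldsymbol\psi,\boldsymbol x]\big).\tag{3.2}$$

We use this twice. First take $v=z$, and draw $\tilde\psi$ afresh from the posterior given $y$. The pairs $(y,\tilde\psi)$ and $(y,\boldsymbol\psi)$ have the same law, so both parameters are within $O_{\mathbf P}(n^{-1/2})$ of $S(y)$. The conditional expectation in (3.2) is $m(x)/m(y)$. Hence
$$m(y)\,m_{\boldsymbol\psi}(z)=O_{\mathbf P}(m(\boldsymbol x)).\tag{3.3}$$

Next take $v=x$. Let $K$ be the cube containing $\boldsymbol\psi$ in a grid of side $n^{-1/2}$, and draw $\tilde\psi$ from $\Lambda_0$ conditioned on $K$. The conditional expectation is at most $m(x)/\Lambda_0(K)$. A bounded set meets $O(n^{d/2})$ cubes, so $1/\Lambda_0(K)=O_{\mathbf P}(n^{d/2})$. Markov's inequality also gives $m/m_{\boldsymbol\psi}=O_{\mathbf P}(1)$. Thus
$$\big|\log(m_{\boldsymbol\psi}(\boldsymbol x)/m(\boldsymbol x))\big|=O_{\mathbf P}(\log n).\tag{3.4}$$

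*Step 2: a lower bound on $g$.* Let $\bar\iota(\theta)$ be $n$ times the mean of the variable in (R1). Chebyshev's inequality and (3.4) give $U-\bar\iota(\boldsymbol\theta)=O_{\mathbf P}(\sqrt n)$. Lemma 2.6(b), with $L=t\sqrt n$, $s=t^{-2}n^{-1/2}$ and $t$ large, shows that $m/g=O_{\mathbf P}(\sqrt n)$.

Fix $\delta>0$. In view of (3.3), there are constants $b,\gamma>0$ for which the event
$$\mathcal E=\big\{g(\boldsymbol x)\ge bn^{-1/2}m(y)m_{\boldsymbol\psi}(z),\ \ \gamma(\boldsymbol\psi)\ge\gamma\big\}$$
has probability at least $1-\delta$ for all large $n$.

*Step 3: cancelling the factor $\sqrt n$.* For each $\theta$ with $q(\theta)>0$, set
$$V=\frac{q(\theta)f(y|\theta)f(z|\theta)}{m(y)m_\psi(z)}.$$
Fix $\theta$, $y$ and $\psi$ with $\gamma(\psi)\ge\gamma$ and $f(y|\theta)>0$, and draw $z$ from $f(\cdot|\theta)$. Then $\log V$ is a constant plus a sum of at least $n/2$ independent variables of the kind in (R3).

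We use the Kolmogorov–Rogozin inequality (Rogozin, 1961), which Fan (2026) applies in a similar way to bound coding redundancy from below. It states that if each of $N$ independent variables gives mass at most $1-\gamma$ to every interval of a given length, then their sum gives mass at most $C_0(N\gamma)^{-1/2}$ to every such interval. The constant $C_0$ is absolute.

Splitting the range of $\log V$ into intervals of length $\gamma$, we obtain
$$\int V^{-1}1\{V\ge bn^{-1/2}\}\,f(z|\theta)\,dz\le\frac{\sqrt n}b\sum_{l\ge0}e^{-l\gamma}\,C_0\sqrt{\frac2{n\gamma}}=:A.\tag{3.5}$$
The constant $A$ does not depend on $n$, $\theta$, $y$ or $\psi$.

Let $B$ be a test of level $\epsilon$ that uses only $y$. The joint law of $(y,\boldsymbol\psi,z)$ is $m(y)\,dy\;\Lambda_0(d\psi|y)\;m_\psi(z)\,dz$. On $\mathcal E\cap\{\hat\theta_n=\theta\}$ we have $V\ge bn^{-1/2}$, and we may substitute $m(y)m_\psi(z)=V^{-1}q(\theta)f(y|\theta)f(z|\theta)$. Integrating over $z$ by (3.5), and then over $\psi$, gives
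$$\mathbf P(\mathcal E,\ \hat\theta_n\text{ is refuted})\le A\sum_\theta q(\theta)\int_{B_\theta}f(y|\theta)\,dy\le A\epsilon.$$

Finally, refute $\theta$ when its structural component is farther than $t/\sqrt n$ from $S(y)$. For large $t$ and $n$, the level is at most $\delta/(1+A)$. With probability at least $1-2\delta$, neither $\boldsymbol\theta$ nor $\hat\theta_n$ is refuted. In that case $\sqrt n|\hat\psi_n-\boldsymbol\psi|\le2t$. ∎

**Example 3.7.** The theorem applies to (1.1) with $\psi=\log\sigma$ and $\mu_i\sim N(0,\tau^2)$, for fixed $\tau>0$. Conditions (R1) and (R2) are immediate for these Gaussian laws, and the pooled variance supplies $S_n$.

To check (R3), rotate a unit into its scaled mean and $J-1$ contrasts. The log ratio becomes a sum of independent quadratic polynomials in standard normal variables. Their leading coefficients are $a=\frac12(\sigma'^2/v-1)$, where $v=\sigma^2$ for a contrast and $v=\sigma^2+J\tau^2$ for the mean. The larger of the two values of $|a|$ is bounded away from zero uniformly in $\sigma'$. Under a quadratic with leading coefficient $a$, the preimage of an interval of length $\gamma$ has length at most $2\sqrt{\gamma/|a|}$. Adding independent terms cannot increase the largest mass of such an interval, so (R3) holds.

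## 4 Feasibility and necessity

Corollary 2.7 shows that ARA is always feasible at scale $1/(D_n+1)$. We now show that our bounds cannot be improved in order.

### 4.1 ARA

We use a variant of an example of Li and El Gamal (2018). Fix an integer $k\ge1$, let $Y=\{0,1\}^{2k}$, and let $Q$ be uniform on $Y$. For $\theta\in Y$, generate an observation by choosing $l$ uniformly from $\{k+1,\dots,2k\}$, copying the first $l$ bits of $\theta$, and drawing the remaining bits uniformly. Call its law $H_\theta$. Under the uniform prior, the marginal is $Q$.

Let $M$ be the length of the common prefix of $y$ and $\theta$. The density of $H_\theta$ relative to $Q$ is
$$h(y|\theta)=\frac1k\sum_{k<l\le M}2^l\le\frac{2^{M+1}}k.$$
Since $Q(M\ge j)\le2^{-j}$, we have $Q(h>t)\le2/(kt)$ and $Q(h>0)\le2^{-k}$. For a list of weight $W$ with envelope $F=\max_jw_jh(\cdot|\theta_j)$, a union bound and an integration give
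$$Q(F>t)\le\frac{2W}{kt},\qquad E_Q\log^+\frac Ft\le\frac{2W}{kt}\qquad(t>0).\tag{4.1}$$

**Theorem 4.1.** *In this problem $D\le2k$. Every estimator $T$ has $\Delta(T)\ge\log(k/(2e))$, and is refuted with probability at least $1-2/(k\epsilon)$ by some test of level $\epsilon$.*

*Proof.* We have $D\le\log|Y|\le2k$. The ratio $g_T/m$ is at most the envelope of the list $(\theta,q_T(\theta))$, which has weight $1$. Use the second part of (4.1) with $t=2/k$ for the length bound. Use the first part with Lemma 2.1(b) for the refutation bound. ∎

### 4.2 The threshold and the exponent

**Theorem 4.2.** *(a) If $8/k\le\epsilon<1$, there is a finite problem with $D\le2k$ and a binary feature with the following properties. The feature can be estimated with error probability at most $\epsilon$ at every $\theta$, yet exact SMML gets it wrong with probability one.*

*(b) If $D_0\ge8$ and $0<\epsilon\le1/D_0$, there is a finite problem with $D+1\le D_0$ in which a test of level $\epsilon$ refutes exact SMML with probability $\frac14(\epsilon D_0)^{1/3}$.*

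*Proof.* Add an observation $*$ and a hypothesis $\circ$. For a parameter $a\in(0,1]$, put
$$P_\theta=(1-a)\delta_*+aH_\theta\quad(\theta\in Y),\qquad P_\circ=(1-\epsilon)\delta_*+\epsilon Q.$$
Keep the prior uniform on $Y$. Then $D\le I(\boldsymbol\theta;\boldsymbol x)\le2ak\log2$.

For (a), take $a=1$. For (b), take $a=\frac14(\epsilon D_0)^{1/3}$ and $k=\lceil D_0/(2a)\rceil$. These last choices give
$$a\le\tfrac14,\qquad ak\ge4,\qquad k\epsilon\ge32a^2,\qquad\epsilon\le a/2,\qquad D+1\le D_0.$$

We claim that in both cases SMML equals $\circ$ almost surely. Let $g_\circ$ belong to this constant estimator, and let $T$ be an estimator with $w=\mathbf P(T\ne\circ)>0$. We must show that $\mathbf E\log(g_T/g_\circ)<0$. For $y\in Y$,
$$\frac{g_T(y)}{g_\circ(y)}\le\max\Big(1-w,\ \frac a\epsilon\max_{\theta\in Y}q_T(\theta)h(y|\theta)\Big).$$

Suppose first that $a=1$, so that $*$ never occurs, or that $T(*)=\circ$, so that the ratio at $*$ is $1-w$. Replace $1-w$ by the larger number $1-w/2$ and apply (4.1). Since $k\epsilon\ge8a^2$,
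$$\mathbf E\log\frac{g_T}{g_\circ}\le\log\Big(1-\frac w2\Big)+\frac{2a^2w}{k\epsilon(1-w/2)}<-\frac w2+\frac{4a^2w}{k\epsilon}\le0.$$

It remains to treat $T(*)=\theta_0\in Y$ in case (b). The observation $*$ contributes at most
$$(1-a)\log\frac{1-a}{1-\epsilon}\le-\frac{3a}8.$$
On $Y$, we bound the log ratio by the sum of two $\log^+$ terms, one for $\theta_0$ and one for the other hypotheses in $Y$. The latter have total weight at most $a$. By (4.1), their term has $Q$-mean at most $2a^2/(k\epsilon)\le1/16$. For $\theta_0$, the inequality $\log^+v\le\sqrt v$ and Cauchy–Schwarz give
$$E_Q\log^+\frac{a\,h(\cdot|\theta_0)}\epsilon\le\Big(\frac{2^{-k}a}\epsilon\Big)^{1/2}\le\Big(\frac{2^{-k}k^2}{128}\Big)^{1/2}\le\frac1{16},$$
because $k\ge16$. The total is at most $-3a/8+a/8<0$, which proves the claim.

For (a), take the feature $1\{\theta=\circ\}$, estimated by $1\{x=*\}$. For (b), take the test that refutes only $\circ$, and does so when $x\in Y$. It has level $\epsilon$ and refutes SMML with probability $a$. ∎

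These are finitely many strict comparisons. Giving $\circ$ a sufficiently small positive prior mass therefore leaves the SMML estimate unchanged.

### 4.3 Error intolerant estimators

On finite problems, the basic axiom AIA of Brand (2024, Theorem 2.6) forces discrete MAP, whatever the loss. On continuous problems, that paper's further axioms select WF, which maximises $f(\theta|x)/\sqrt{|\mathcal I_\theta|}$, where $\mathcal I_\theta$ is the Fisher information. Two elementary examples, in the spirit of the familiar failures of joint modes, separate these estimators from SMML.

**Theorem 4.3.** *Each of discrete MAP and WF is inconsistent in an incidental parameter problem that has a proper, correctly specified prior and in which SMML is consistent.*

*Proof.* For discrete MAP, give $\psi\in\mathbb Z_2$ and $\lambda_i\in\mathbb Z_3$ independent uniform priors. Let $x_i=(\psi+u_i,\lambda_i+v_i)$, where the pairs $(u_i,v_i)$ are independent with the following probabilities.

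| | $v=0$ | $v=1$ | $v=2$ |
|---|---|---|---|
| $u=0$ | $2/11$ | $2/11$ | $2/11$ |
| $u=1$ | $3/11$ | $1/11$ | $1/11$ |

Since $u=0$ has probability $6/11$, majority vote on the first coordinates is uniformly consistent. So SMML is consistent, by Theorem 3.2.

After maximising over $\lambda_i$, a unit contributes $2/11$ to the likelihood if its first coordinate agrees with $\psi$, and $3/11$ otherwise. Discrete MAP therefore selects the minority bit, and is almost surely wrong for all large $n$.

For WF, use Example 3.7 with a positive continuous prior density on $\log\sigma$. In the coordinates $(\log\sigma,\mu)$ we have $\sqrt{|\mathcal I_\theta|}\propto\sigma^{-n}$. Write $v=\sigma^2$, with true value $v_0$. Maximise the logarithm of the WF criterion over $\mu$, and multiply by $2/n$. Up to terms free of $v$, the result is
$$-(J-1)\log v-\frac{\sum_{ij}(x_{ij}-\bar x_i)^2}{nv}-\frac{\sum_i\bar x_i^2}{n(\tau^2+v/J)}+o(1).$$
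Almost surely, this converges locally uniformly to
$$-(J-1)\Big(\log v+\frac{v_0}v\Big)-\frac{\tau^2+v_0/J}{\tau^2+v/J}.$$
The derivative of the limit at $v_0$ is $1/(J\tau^2+v_0)>0$. Hence a fixed neighbourhood of $v_0$ eventually contains no maximiser. In the same problem, SMML converges at rate $n^{-1/2}$ by Theorem 3.6. ∎

## 5 Conclusions and future work

Under any proper prior, SMML is consistent for every feature that can be estimated with uniform error probability $o(1/(D+1))$, and this threshold is of the best possible order. With incidental parameters, uniformly consistent estimation gives exponentially small error probabilities, while $D$ grows at most linearly under bounded predictive risk. This explains why SMML solves the Neyman–Scott problem without being told which parameter is of interest.

The same inequality justifies message length without appeal to coding. An estimator avoids refutation exactly when its two-part message is short, and SMML avoids it at every scale at which any estimator does. This requirement and error intolerance lead to estimators that can have different limits.

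Three questions remain open. Our results do not cover improper priors, and it would be useful to know which of these preserve consistency. We have found the rate of SMML but not its limiting distribution. Finally, SMML remains computationally intractable, and we do not know how widely a deterministic estimator can satisfy ARA and also be computed efficiently.
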